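\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\title[The modified Futaki invariant of Fano varieties]{On the modified Futaki invariant and the weighted volume of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano variety, K\"ahler-Ricci soliton, free resolution, weighted volume}
\subjclass[2020]{53C25, 14J45, 32Q26}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
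\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\begin{abstract}
Let $M$ be an $n$-dimensional Fano variety. The modified Futaki invariant, which obstructs K\"ahler-Ricci solitons on $M$, is the differential of a function $\F$ on the space of holomorphic vector fields. Takahashi expressed $\F$ as an integral over the ambient space when $M$ is a complete intersection in a projective space. We remove the complete intersection hypothesis. For every Fano variety and every holomorphic vector field, we write $\F$ and its quantizations as explicit residues determined by a free resolution. We also prove that the weighted volume $-c_1(M)^n\F(V)$ of a possibly singular K\"ahler-Ricci soliton is at most $(n+1)^n$, with equality only for $\CP^n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a Fano variety of dimension $n\geq1$, that is, a normal complex projective variety with log terminal singularities such that $-K_M$ is ample. We write $\mathfrak g$ for the Lie algebra of ${\rm Aut}(M)$. A vector field $V\in\mathfrak g$ acts on sections of $-kK_M$ by the Lie derivative $L_V$. Take a Hermitian metric $h$ on $-K_M$ induced by a pluri-anticanonical embedding, with Chern connection $\nabla$ and curvature form $\omega\in c_1(M)$. The holomorphy potential $\mu_V:=L_V-\nabla_V$ is a function satisfying $i_V\omega=\frac{\ii}{2\pi}\bar\partial\mu_V$. Put
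\[
\F(V)=-\frac1{c_1(M)^n}\int_Me^{\mu_V}\omega^n,\qquad
\Fut_V(W)=\left.\frac d{dt}\F(V+tW)\right|_{t=0}.
\]
These quantities do not depend on $h$. The second is the modified Futaki invariant of Tian-Zhu \cite{TZ02}, extended to singular varieties by Berman-Witt Nystr\"om \cite{BN14}. It vanishes if $V$ is the vector field of a K\"ahler-Ricci soliton, i.e., of a solution of ${\rm Ric}(\omega')-\omega'=L_V\omega'$. We call $\int_Me^{\mu_V}\omega^n$ the weighted volume of $(M,V)$.

It is now known that $(M,V)$ admits a soliton if and only if it is K-polystable, and that every Fano variety degenerates canonically to such a pair (\cite{HL23}, \cite{HL24}, \cite{BLXZ23}). Both statements are formulated through the function $\F$ of degenerations of $M$, so one needs to compute $\F$ on singular varieties. Takahashi \cite[Theorem 1.1]{Tak16} did this for complete intersections $M=\{F_1=\dots=F_s=0\}\subset\CP^N$. If $\deg F_l=d_l$ and $V\in\mathfrak{sl}(N+1,\C)$ satisfies $VF_l=\alpha_lF_l$, his formula is
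\begin{equation}\label{eq:tak}
\F(V)=-\frac{n!\,e^{\sum\alpha_l}}{d_1\cdots d_sm^n}\int_{\CP^N}\prod_{l=1}^s(d_l\omega_{FS}+d_l\theta_V-\alpha_l)\,e^{m(\omega_{FS}+\theta_V)},
\end{equation}
where $m=N+1-\sum d_l$ and $\theta_V=V\log\sum|z_j|^2$. However, even a degeneration of a complete intersection need not be a complete intersection. We give a formula which applies to all Fano varieties.

Let $S=\C[z_0,\dots,z_N]$ be graded by $\deg z_j=w_j\geq1$. Let $M\subset\mathbb P(w_0,\dots,w_N)$ be a Fano variety of codimension $s=N-n$, with homogeneous prime ideal $J$, and put $R=S/J$. We require the following of the embedding:
\begin{itemize}
\item[(A1)] The set of $[z]\in M$ with $\gcd\{w_j\mid z_j\neq0\}>1$ has codimension at least $2$ in $M$. (This is automatic in $\CP^N$.)
\item[(A2)] $-K_M\sim_{\mathbb Q}mH$ for some $m\in\mathbb Q_{>0}$, where $H$ is the class of $\cO_M(1)$.
\end{itemize}
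Let $V$ be a degree-preserving derivation of $S$ with $VJ\subset J$. Every Fano variety, with any $V\in\mathfrak g$, arises in this way: it suffices to embed $M$ by a very ample multiple of $-K_M$.

Let $(w_j,\lambda_j)$ be the joint eigenvalues of the degree and of $V$ on $S_+/S_+^2$, and let $(d_{i,l},\alpha_{i,l})$ be those on ${\rm Tor}_i^S(R,\C)$. When $V=\sum\lambda_jz_j\partial/\partial z_j$, the latter are the degrees and the weights of the generators of the $i$-th module in the minimal free resolution of $R$. We define polynomials in one variable $u$ by
\[
x_j=w_ju-\lambda_j,\qquad y_{i,l}=d_{i,l}u-\alpha_{i,l},\qquad
P_e=\frac1{e!}\sum_{i,l}(-1)^i(-y_{i,l})^e\quad(e\geq0).
\]
The symbol $\oint$ denotes integration over a fixed circle enclosing all the points $\lambda_j/w_j$. Our main result is the following.

\begin{theo}\label{theo:main}
Let $M$ and $V$ be as above. Then $P_e=0$ for $e<s$, the polynomial $P_s$ has leading term $w_0\cdots w_N(H^n)u^s$, and
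\[
\Lambda:=x_0+\dots+x_N+\frac{2P_{s+1}}{P_s}
\]
is of the form $mu+a$ with $a\in\C$. We have
\begin{equation}\label{eq:main}
\F(V)=-\frac{n!}{m^n(H^n)}\cdot\frac1{2\pi\ii}\oint\frac{P_s\,e^{\Lambda}}{x_0\cdots x_N}\,du.
\end{equation}
More generally, for every entire function $G$,
\begin{equation}\label{eq:G}
\int_MG^{(n)}(\mu_V)\,\omega^n=\frac{n!}{2\pi\ii}\oint\frac{P_s\,G(\Lambda)}{x_0\cdots x_N}\,du.
\end{equation}
\end{theo}

Thus $\F(V)$ is a sum of at most $N+1$ residues. We do not assume that $R$ is Cohen-Macaulay or normal, that $M$ is Gorenstein, or that $V$ is diagonalizable. In contrast with localization on $M$ \cite{DT92}, nothing has to be known about the singularities of $M$ or the zeros of $V$. As $G$ and $V$ vary, \eqref{eq:G} determines the Duistermaat-Heckman measure of any torus action, and hence the Futaki invariants for all the weights considered in \cite{HL23}. For a weighted complete intersection the integrand in \eqref{eq:main} is
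\begin{equation}\label{eq:ci}
\prod_{j=0}^N\frac{e^{x_j}}{x_j}\cdot\prod_{l=1}^s\frac{y_l}{e^{y_l}},\qquad y_l=d_lu-\alpha_l,
\end{equation}
and \eqref{eq:tak} is the case $w_0=\dots=w_N=1$ (Remark \ref{rema:ci}).

The function $\F$ is the leading term of its quantization
\[
\F_k(V)=-k\,\Tr(e^{V/k})_{H^0(M,-kK_M)}
\]
(cf.\ \cite{BN14}, \cite{Tak16}). The same data determine $\F_k$ exactly.

\begin{theo}\label{theo:quant}
In Theorem \ref{theo:main}, let $w_0=\dots=w_N=1$. For all large $k$ with $-kK_M\simeq\cO_M(km)$, we have
\begin{equation}\label{eq:quant}
\F_k(V)=-\frac1{2\pi\ii}\oint\frac{\sum_{i,l}(-1)^ie^{-y_{i,l}/k}}{\prod_j(1-e^{-x_j/k})}\,e^\Lambda\,du.
\end{equation}
For these $k$ there is a convergent expansion $\F_k(V)=\sum_{e\geq0}\F^{(e)}(V)k^{n+1-e}$, with
\begin{equation}\label{eq:F01}
\F^{(0)}(V)=-\frac1{n!}\int_Me^{\mu_V}\omega^n,\qquad
\F^{(1)}(V)=-\frac1{2\,n!}\int_M(n+\mu_V)e^{\mu_V}\omega^n.
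\end{equation}
\end{theo}

The differentials $\Fut_V^{(e)}$ of the $\F^{(e)}$ are the higher order modified Futaki invariants of \cite{BN14}. We say that $V$ is \emph{real} if it acts on the spaces $H^0(M,-kK_M)$ diagonalizably with real eigenvalues. Soliton vector fields are real.

\begin{coro}\label{coro:quant}
Let $M$ be any Fano variety, $V\in\mathfrak g$ and $N_k=\dim H^0(M,-kK_M)$.\\
(1) We have $\frac1{kN_k}\F_k(V)=\F(V)+O(k^{-1})$ as $k\to\infty$.\\
(2) If $V$ is real and nonzero, then $\Fut^{(0)}_V(V)$ and $\Fut^{(1)}_V(V)$ do not both vanish.
\end{coro}

For singular $M$, statement (1) was left open in \cite[Remark 2.9]{Tak16}. By (2), the vanishing of all higher order invariants, which is assumed in the quantization theorem \cite[Theorem 1.7]{BN14}, can hold only when $V=0$. So it is necessary to let the vector field vary with $k$, as is done in \cite{Tak15} and \cite{Ioo21}.

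Once $\F$ is known on all Fano varieties, one can ask how large the weighted volume of a soliton can be. We obtain the optimal bound. Below, $\nvol$ is the normalized volume of a singularity, and $h$ is chosen as in \S2.1, so that $\mu_V$ is real-valued.

\begin{theo}\label{theo:bound}
Let $M$ be a Fano variety and $V$ a real vector field such that $(M,V)$ is K-semistable; this holds if $(M,V)$ admits a K\"ahler-Ricci soliton. If $\mu_V$ attains its minimum at $p\in M$, then
\begin{equation}\label{eq:bound}
-c_1(M)^n\F(V)\leq\Big(1+\frac1n\Big)^n\nvol(p,M)\leq(n+1)^n.
\end{equation}
The left hand side equals $(n+1)^n$ if and only if $M\simeq\CP^n$ and $V=0$.
\end{theo}

For a smooth soliton, the weighted volume is $n!\,e^n$ times the exponential of Perelman's entropy (see \cite{ZhJ26}). Hence $\CP^n$ is the unique compact shrinking K\"ahler-Ricci soliton of largest entropy in each dimension. The stability assumption can be removed by using the invariant $\mathbf h(M)\leq0$, the infimum of the non-Archimedean $H$-functional (see \S2.3).

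\begin{coro}\label{coro:h}
Every $n$-dimensional Fano variety satisfies $c_1(M)^ne^{\mathbf h(M)}\leq(n+1)^n$, with equality if and only if $M\simeq\CP^n$.
\end{coro}

Let us compare these results with earlier work. Lu computed the Futaki invariant of complete intersections \cite{Lu99} and the modified invariant of smooth hypersurfaces \cite{Lu03}. The Koszul complex was used for such computations by Arezzo-Della Vedova \cite{AV11} and in \cite[\S4]{Tak16}. Descriptions of the modified invariant by the equivariant Riemann-Roch formula appear in \cite{BN14}, \cite{WZZ16} and \cite{Ino20}. The tools behind Theorem \ref{theo:main} are classical. The polynomial $P_s$ is the multidegree of $R$ \cite[Chapter 8]{MS05}, and the idea of reading volumes and Futaki invariants from two Laurent coefficients of a Hilbert series comes from Sasakian geometry (\cite{MSY08}, \cite{CS18}; see \cite{BHX20} for computations beyond complete intersections). We use the second coefficient to recover the canonical lift of $V$ to $-K_M$. In \cite{Tak16} this lift is found by adjunction, using the equations $F_l$.

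For $V=0$, Theorem \ref{theo:bound} is due to Fujita \cite{Fuj18}, Liu \cite{Liu18} and Liu-Zhuang \cite{LZ18}, and K. Zhang \cite{ZhK22} applied Okounkov bodies to bounds of this kind. Apostolov-Lahdili-Legendre \cite{ALL24} blew up a fixed point to get a Fujita type estimate for smooth weighted solitons, with a constant depending on the weight. The local-to-global comparison of Sun-Zhang (\cite{SZ24}, \cite[Lemma 2.2]{Oda25}) bounds the weighted volume by $n!(e/n)^n\nvol(p,M)$ for every $p$. At a smooth point this exceeds $(n+1)^n$ by a factor asymptotic to $\sqrt{2\pi n}/e$. Our improvement comes from the choice of $p$, and \eqref{eq:bound} can fail at other points (Example \ref{exam:cone}). For lower bounds in the smooth case, see \cite{ZhJ26}.

In \S2 we collect the facts that we need. Theorem \ref{theo:main} is proved in \S3, Theorem \ref{theo:quant} and Corollary \ref{coro:quant} in \S4, and Theorem \ref{theo:bound} and Corollary \ref{coro:h} in \S5. Examples are worked out in \S6.

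\section{Preliminaries}
\subsection{Holomorphy potentials}
Let $-rK_M$ be very ample. A basis $(\sigma_j)$ of $H^0(M,-rK_M)$ defines a metric $h=(\sum|\sigma_j|^2)^{-1/r}$ on $-K_M$, for which
\begin{equation}\label{eq:mu}
\mu_V=\frac1r\cdot\frac{\sum_j(L_V\sigma_j)\overline{\sigma_j}}{\sum_j|\sigma_j|^2}.
\end{equation}
Since ${\rm Aut}(M)$ is an algebraic subgroup of $GL(H^0(M,-rK_M))$, the semisimple part $V_{ss}$ of $V\in\mathfrak g$ belongs to $\mathfrak g$.

\begin{lemm}\label{lemm:jordan}
For each $q\geq0$, the integral $\int_M\mu_V^q\omega^n$ is independent of the basis, and does not change when $V$ is replaced by $V_{ss}$.
\end{lemm}
\begin{proof}
The first assertion is known (\cite{Hou08}, \cite[Theorem 2.7]{Tak16}), and we recall the reason. Along $he^{-t\psi}$ we have $\dot\mu_V=V\psi$ and $\dot\omega=\frac{\ii}{2\pi}\partial\bar\partial\psi$. Stokes' theorem on an equivariant resolution gives
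\[
n\int_Me^{\mu_V}\dot\omega\wedge\omega^{n-1}=-\int_M(V\psi)e^{\mu_V}\omega^n.
\]
So $\int_Me^{\mu_V}\omega^n$ is constant in $t$. Now replace $V$ by $cV$ and expand in $c$.

For the second assertion, take a Jordan basis for $L_V$, rescaled so that the off-diagonal entries are at most $\epsilon$ in absolute value. By \eqref{eq:mu} we have $|\mu_V-\mu_{V_{ss}}|\leq\epsilon$, and $\mu_{V_{ss}}$ is bounded independently of $\epsilon$. The positive measure $\omega^n$ has mass $c_1(M)^n$. Hence the two integrals differ by $O(\epsilon)$, while neither depends on $\epsilon$.
\end{proof}

Suppose that $V$ is real. We let $T_V\subset{\rm Aut}(M)$ be the smallest algebraic subgroup whose Lie algebra contains $V$; it is a torus. In this case we always choose a basis with $L_V\sigma_j=rc_j\sigma_j$, so that $\mu_V=\sum c_j|\sigma_j|^2/\sum|\sigma_j|^2$. Put $c=\min c_j$. The set
\begin{equation}\label{eq:sink}
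\{p\in M\mid\sigma_j(p)=0\text{ whenever }c_j>c\}
\end{equation}
is nonempty, because it contains the limit of a general point under the flow of $-V$. Therefore $\min\mu_V=c$, and \eqref{eq:sink} is the set of minimum points. These points are fixed by the flow of $V$, and hence by $T_V$.

\subsection{The equivariant Riemann-Roch formula}
Let a torus $T$ act on an $n$-dimensional projective manifold $Y$ and on a line bundle $L$ over $Y$. For $V\in{\rm Lie}(T)$ and $q\geq0$, we have \cite[Chapter 8]{BGV92}
\begin{equation}\label{eq:RR}
\frac1{q!}\sum_i(-1)^i\Tr(V^q)_{H^i(Y,L)}=\int_Y\big[e^{c_1^T(L)}{\rm td}^T(Y)\big]_{n+q}(V).
\end{equation}
Here $[\,\cdot\,]_{n+q}$ is the component in $H_T^{2(n+q)}(Y)$, and ${\rm td}^T(Y)=1+\frac12c_1^T(-K_Y)+\cdots$ with the canonical action on $-K_Y$. The class $c_1^T(L)$ is represented by the sum of the curvature form and the holomorphy potential of any metric invariant under the compact part of $T$.

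\subsection{K-semistability and normalized volume}
Let $V$ be real, and let $E$ be a $T_V$-invariant prime divisor over $M$, with log discrepancy $A(E)$. For $k$ divisible by $r$, choose a basis $(\tau_i)$ of $H^0(M,-kK_M)$ which is compatible with the filtration by $\ord_E$ and satisfies $L_V\tau_i=v_i\tau_i$. By \cite[Proposition 4.1]{BN14}, we have the weak convergence
\begin{equation}\label{eq:DH}
k^{-n}\sum_i\delta_{v_i/k}\longrightarrow(\mu_V)_*(\omega^n/n!).
\end{equation}
The weighted expected order of vanishing along $E$ is
\[
S_V(E)=\lim_{k\to\infty}\frac{\sum_ie^{v_i/k}\,\ord_E(\tau_i)/k}{\sum_ie^{v_i/k}}.
\]
We use K-semistability only through the next statement.

\begin{theo}[{\cite{HL23}, \cite[\S4]{BLXZ23}}]\label{theo:val}
If $(M,V)$ admits a K\"ahler-Ricci soliton, then it is K-semistable. If $(M,V)$ is K-semistable, then $\Fut_V(V)=0$, and $S_V(E)\leq A(E)$ for every $T_V$-invariant prime divisor $E$ over $M$.
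\end{theo}

When the center of $E$ is a closed point $p$, put
\[
\vol(E)=\lim_{t\to\infty}\frac{n!}{t^n}\dim\big(\cO_{M,p}/\{f\mid\ord_Ef\geq t\}\big).
\]
The normalized volume $\nvol(p,M)$, introduced by C. Li, is the infimum of $A(E)^n\vol(E)$ over all such $E$.

\begin{theo}\label{theo:nvol}
(1) (\cite[\S4]{LX20}) If a torus acts on $M$ and fixes $p$, the infimum may be taken over the invariant Koll\'ar components over $p$.\\
(2) (\cite{LX19}) We have $\nvol(p,M)\leq n^n$, with equality if and only if $p$ is a smooth point.\\
(3) (\cite{Fuj18}, \cite{Liu18}, \cite{LZ18}) A K-semistable Fano variety with $c_1(M)^n=(n+1)^n$ is isomorphic to $\CP^n$.
\end{theo}

An invariant Koll\'ar component is extracted by blowing up an invariant ideal. So it appears as a smooth divisor on an equivariant projective resolution of $M$, and this is the only property of it that we need.

Finally, let $v$ be a valuation on $M$ with $A(v)<\infty$, possibly trivial. Let ${\rm DH}_v$ be the limiting probability distribution of the numbers $\lambda/k$, where $\lambda$ runs over the jumping numbers of $v$ on $H^0(M,-kK_M)$. Following \cite{HL24}, we set
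\[
\tilde\beta(v)=A(v)+\log\int_\R e^{-\lambda}\,{\rm DH}_v(d\lambda),\qquad\mathbf h(M)=\inf_v\tilde\beta(v).
\]

\begin{theo}[{\cite{HL24}, \cite[Theorem 1.2]{BLXZ23}}]\label{theo:deg}
The infimum is attained at a unique $v$, which is trivial if and only if $M$ is K-semistable. The associated graded ring of $v$ defines a Fano variety $M_0$ with a real vector field $V_0$, such that $(M_0,V_0)$ is K-semistable. The field $V_0$ acts on ${\rm gr}_v^\lambda H^0(M,-kK_M)\subset H^0(M_0,-kK_{M_0})$ with eigenvalue $kA(v)-\lambda$.
\end{theo}

\section{A residue formula for the function $\F$}
Let $M\subset\mathbb P(w_0,\dots,w_N)$ and $V$ be as in Theorem \ref{theo:main}. The graded automorphisms of $S$ preserving $J$ form a linear algebraic group $\Gamma$, and $V\in{\rm Lie}(\Gamma)$. In the next two lemmas we assume that $V$ is semisimple. Then $V\in{\rm Lie}(T)$ for a torus $T\subset\Gamma$, and after a graded change of coordinates the $z_j$ are eigenvectors of $T$. Such a change preserves (A1), which is a condition on the stabilizers of the $\C^*$-action on the affine cone.

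Choose $r$ such that $b:=rm$ is an integer divisible by every $w_j$ and $-rK_M\simeq\cO_M(b)$. Both $L_V$ and the derivation $V$ lift the same vector field to this line bundle. Their difference is a holomorphic function on $M$, so
\begin{equation}\label{eq:a}
L_V=V+ra
\end{equation}
for a constant $a$ depending linearly on $V$. We put
\[
\eta=\frac\omega m,\qquad\theta=\frac{\mu_V-a}m,\qquad I_q=\int_M\theta^q\eta^n\quad(q\geq0),\qquad I_{-1}=0.
\]

\begin{lemm}\label{lemm:trace}
For each $q\geq0$, as $k\to\infty$ through all integers,
\[
\Tr(V^q)_{R_k}=\frac{I_q}{n!}k^{n+q}+\frac{(n+q)mI_q+qaI_{q-1}}{2\,n!}k^{n+q-1}+O(k^{n+q-2}).
\]
\end{lemm}
\begin{proof}
Let $M^\circ$ be the complement in $M_{\rm reg}$ of the set in (A1). Then $M\setminus M^\circ$ has codimension at least $2$. On $M^\circ$ the sheaf $\cO_M(1)$ is invertible and $\cO_M(j)=\cO_M(1)^{\otimes j}$. Let $\pi\colon Y\to M$ be a $T$-equivariant projective resolution which is an isomorphism over $M_{\rm reg}$. We extend $\cO_M(1)|_{M^\circ}$ to a $T$-linearized line bundle $H_Y$ on $Y$, by taking the closure of the divisor of a rational eigensection.

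It suffices to treat the integers $k\equiv j\pmod b$ for a fixed $j\in\{0,\dots,b-1\}$. Set $L_k=H_Y^{\otimes j}\otimes\pi^*\cO_M(k-j)$. For large $k$ we have
\[
R_k=H^0(M,\cO_M(j)\otimes\cO_M(k-j)).
\]
The torsion-free sheaves $\cO_M(j)$ and $\pi_*H_Y^{\otimes j}$ agree on $M^\circ$. Hence they embed in a common reflexive hull, with cokernels supported in $M\setminus M^\circ$. The higher direct images of $H_Y^{\otimes j}$ are also supported there. If $\mathcal Q$ is an equivariant coherent sheaf with such support, then $H^0(M,\mathcal Q\otimes\cO_M(k-j))$ has dimension $O(k^{n-2})$, and the eigenvalues of $V$ on it are $O(k)$. By Serre vanishing and the Leray spectral sequence, we get
\begin{equation}\label{eq:leray}
\Tr(V^q)_{R_k}=\sum_i(-1)^i\Tr(V^q)_{H^i(Y,L_k)}+O(k^{n+q-2}).
\end{equation}

Put $\gamma=\frac1bc_1^T(\pi^*\cO_M(b))$. By \eqref{eq:a}, this class is represented by $\pi^*(\eta+\theta)$, so $\int_Y\gamma^{n+q}=\binom{n+q}nI_q$. Comparing linearized line bundles over $M^\circ$, we find
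\[
c_1^T(L_k)=k\gamma+[D],\qquad c_1^T(-K_Y)=m\gamma+a+[D'],
\]
where $D$ and $D'$ are invariant $\pi$-exceptional $\mathbb Q$-divisors independent of $k$. The form $\pi^*\eta^{n-1}$ vanishes on every exceptional divisor. Hence $\int_Y[D]\gamma^{n+q-1}=\int_Y[D']\gamma^{n+q-1}=0$. By \eqref{eq:RR}, the sum in \eqref{eq:leray} is therefore $q!$ times
\[
\frac{k^{n+q}}{(n+q)!}\int_Y\gamma^{n+q}+\frac{k^{n+q-1}}{2(n+q-1)!}\int_Y(m\gamma+a)\gamma^{n+q-1}+O(k^{n+q-2}).
\]
Substituting the values of the integrals gives the lemma.
\end{proof}

The next lemma recovers all the integrals $I_q$, and also the constant $a$, from the free resolution.

\begin{lemm}\label{lemm:cauchy}
We have $P_e=0$ for $e<s$. Moreover, for large $|u|$,
\begin{equation}\label{eq:cauchy}
\frac{P_s}{x_0\cdots x_N}=\int_M\frac{\eta^n}{(u-\theta)^{n+1}},
\end{equation}
and
\begin{equation}\label{eq:lambda}
2P_{s+1}+(x_0+\dots+x_N)P_s=(mu+a)P_s.
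\end{equation}
\end{lemm}
\begin{proof}
A $T$-equivariant minimal free resolution of $R$ gives
\begin{equation}\label{eq:hilb}
\sum_{k\geq0}e^{-ku}\,\Tr(e^{tV})_{R_k}=\frac{\sum_{i,l}(-1)^ie^{-(d_{i,l}u-\alpha_{i,l}t)}}{\prod_j\big(1-e^{-(w_ju-\lambda_jt)}\big)}
\end{equation}
for $u>0$ and $|t|/u$ small. We expand in powers of $t$, and then expand each coefficient in a Laurent series at $u=0$. In the resulting element of $\C((u))[[t]]$, we collect the terms of each total degree in $(u,t)$. Each such homogeneous part is determined by its value at $t=1$, which is a Laurent series in $u^{-1}$.

On the right hand side, these parts are obtained by multiplying out
\begin{equation}\label{eq:right}
\frac1{x_0\cdots x_N}\,(P_0+P_1+\cdots)\Big(1+\frac12\sum_jx_j+\cdots\Big),
\end{equation}
where $x_j$ is given degree $1$ and $P_e$ degree $e$.

On the left hand side we use Lemma \ref{lemm:trace} and the estimate $\sum_kk^je^{-ku}=j!\,u^{-j-1}+O(1)$ as $u\to+0$. The coefficient of $t^q$ is
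\[
\binom{n+q}n\frac{I_q}{u^{n+q+1}}+\frac1{2u^{n+q}}\left\{m\binom{n+q}nI_q+a\binom{n+q-1}nI_{q-1}\right\}+o(u^{-n-q}).
\]
So there is no part of degree less than $-n-1$. At $t=1$, the part of degree $-n-1$ is
\[
B(u):=\sum_{q\geq0}\binom{n+q}n\frac{I_q}{u^{n+q+1}}=\int_M\frac{\eta^n}{(u-\theta)^{n+1}},
\]
and the part of degree $-n$ is $\frac12(mu+a)B(u)$.

Since $I_0=(H^n)>0$, the first nonzero $P_e$ in \eqref{eq:right} satisfies $e-N-1=-n-1$, that is, $e=s$. Comparing the parts of degrees $-n-1$ and $-n$ gives \eqref{eq:cauchy} and \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The Jordan decomposition in ${\rm Lie}(\Gamma)$ is compatible with the actions of $\Gamma$ on $M$, on $S_+/S_+^2$ and on ${\rm Tor}^S_i(R,\C)$. So replacing $V$ by its semisimple part does not change $x_j$ or $P_e$. By Lemma \ref{lemm:jordan}, it does not change the left hand side of \eqref{eq:G} either. We may thus assume that $V$ is semisimple and apply Lemma \ref{lemm:cauchy}.

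Letting $u\to\infty$ in \eqref{eq:cauchy} gives the leading term of $P_s$, and \eqref{eq:lambda} says that $\Lambda=mu+a$. Multiply \eqref{eq:cauchy} by $G(mu+a)$ and integrate over a large circle. By Cauchy's formula,
\[
\frac{n!}{2\pi\ii}\oint\frac{P_s\,G(\Lambda)}{x_0\cdots x_N}\,du=\int_Mm^nG^{(n)}(m\theta+a)\,\eta^n=\int_MG^{(n)}(\mu_V)\,\omega^n.
\]
The integrand on the left has no poles other than the $\lambda_j/w_j$, so any circle enclosing them may be used. This proves \eqref{eq:G}, and $G=\exp$ gives \eqref{eq:main}.
\end{proof}

\begin{rema}\label{rema:ci}
For a complete intersection, the Koszul complex gives
\[
\sum_eP_e\epsilon^e=\prod_{l=1}^s(1-e^{-\epsilon y_l}).
\]
Hence $P_s=\prod y_l$ and $\Lambda=\sum x_j-\sum y_l$, which is \eqref{eq:ci}. On the other hand, \eqref{eq:G} for $M=\CP^N$ says that
\[
\int_{\CP^N}f(\omega_{FS}+\theta_V)=\frac1{2\pi\ii}\oint\frac{f(u)\,du}{\prod_j(u-\lambda_j)}
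\]
for every entire function $f$. Taking $f=e^{mu}\prod y_l$, we recover \eqref{eq:tak}.
\end{rema}

\begin{rema}
Condition (A2), which is also assumed in \cite{Tak16}, cannot be omitted from \eqref{eq:G}. The Veronese surface and the quartic scroll $\CP^1\times\CP^1$ in $\CP^5$ have the same graded Betti numbers, but $c_1^2$ equals $9$ for the first and $8$ for the second.
\end{rema}

\section{The quantized functions $\F_k$}
\begin{proof}[Proof of Theorem \ref{theo:quant}]
As before, we may assume that $V$ is semisimple. By \eqref{eq:hilb}, the trace of $e^{V/k}$ on $R_{km}$ is the residue at $\tau=0$ of
\[
\frac{\sum_{i,l}(-1)^i\tau^{d_{i,l}}e^{\alpha_{i,l}/k}}{\prod_j(1-\tau e^{\lambda_j/k})}\cdot\frac{d\tau}{\tau^{km+1}}.
\]
If $km\geq\max d_{i,l}$, this form is regular at infinity. The trace is then minus the sum of the residues at the points $e^{-\lambda_j/k}$. For large $k$, the map $u\mapsto\tau=e^{-u/k}$ is injective on the disc bounded by our circle, and $\tau^{-km-1}d\tau=-k^{-1}e^{mu}du$. Therefore
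\[
k\,\Tr(e^{V/k})_{R_{km}}=\frac1{2\pi\ii}\oint\frac{\sum_{i,l}(-1)^ie^{-y_{i,l}/k}}{\prod_j(1-e^{-x_j/k})}\,e^{mu}\,du.
\]
For large $k$ we have $H^0(M,-kK_M)\simeq R_{km}$, and $L_V$ corresponds to $V+ka$ by \eqref{eq:a}. Multiplying by $-e^a$, we obtain \eqref{eq:quant}.

By Lemma \ref{lemm:cauchy}, the fraction in \eqref{eq:quant} equals
\[
\frac{k^{n+1}}{x_0\cdots x_N}\Big(P_s+\frac{\Lambda P_s}{2k}+\cdots\Big).
\]
This series in $1/k$ converges uniformly on the circle as soon as $|x_j|<2\pi k$ there for all $j$. Termwise integration gives the expansion of $\F_k$. Formula \eqref{eq:F01} follows from \eqref{eq:G} with $G(x)=e^x$ and $G(x)=xe^x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:quant}]
Embed $M$ by a very ample $-rK_M$, so that Theorem \ref{theo:quant} applies to all large multiples of $r$.

(1) Since $kN_k=-\F_k(0)$, the assertion holds for multiples of $r$. Fix $k_0$ such that $H^0(M,-jK_M)\neq0$ for all $j\geq k_0$. Given a large $k$, choose multiples $k_-<k<k_+$ of $r$ with $k_0\leq|k_\pm-k|\leq k_0+r$. Multiplication by eigenvectors of $L_V$ gives injections
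\[
H^0(M,-k_-K_M)\hookrightarrow H^0(M,-kK_M)\hookrightarrow H^0(M,-k_+K_M)
\]
which intertwine $L_V$ up to bounded additive constants. Hence the eigenvalues at level $k$ are $O(k)$, and all but $O(k^{n-1})$ of them are the eigenvalues at level $k_-$ shifted by a bounded constant. It follows that $N_k-N_{k_-}$ and $\F_k(V)/k-\F_{k_-}(V)/k_-$ are both $O(k^{n-1})$, which proves (1).

(2) The expansion of $\F_k(tV)$ is uniform for complex $t$ near $1$, so we can differentiate it termwise. From \eqref{eq:F01} we get
\[
\Fut_V^{(1)}(V)=\frac{n+1}2\,\Fut_V^{(0)}(V)-\frac1{2\,n!}\int_M\mu_V^2\,e^{\mu_V}\omega^n.
\]
The last integral is positive, because $\mu_V$ is real-valued and not identically zero.
\end{proof}

\section{The optimal bound for the weighted volume}
We shall write the weighted volume as the integral of $e^\phi$ over an Okounkov body, with $\phi$ affine. If the body is based at a minimum point of $\mu_V$, then $\phi$ is nondecreasing along each ray from the origin. The following inequality makes use of this monotonicity. We write $|\cdot|$ for Lebesgue measure.

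\begin{lemm}\label{lemm:convex}
Let $\Delta\subset\{\xi\in\R^n\mid\xi_1\geq0\}$ be a convex body containing $0$, such that $|\Delta\cap\{\xi_1<t\}|\leq Ct^n$ for all $t>0$. Let $\phi$ be an affine function with $\phi\geq\phi(0)$ on $\Delta$ and $\int_\Delta\phi e^\phi d\xi=0$. Put $Z=\int_\Delta e^\phi d\xi$ and $\langle f\rangle=Z^{-1}\int_\Delta fe^\phi d\xi$. Then
\[
Z\leq C\Big(1+\frac1n\Big)^n\langle\xi_1\rangle^n,
\]
and the inequality is strict if $\phi$ is not constant.
\end{lemm}
\begin{proof}
Write $\xi=t\vartheta$ with $t=\xi_1>0$ and $\vartheta\in\{1\}\times\R^{n-1}$, so that $d\xi=t^{n-1}dt\,d\vartheta$. Put
\[
\rho(\vartheta)=\max\{t\geq0\mid t\vartheta\in\Delta\},\qquad\Sigma=\{\vartheta\mid\rho(\vartheta)>0\}.
\]
We also regard $\rho$ as a bounded function on $\Delta\cap\{\xi_1>0\}$ which is constant along rays. For every $t>0$,
\[
\frac1n\int_\Sigma\min(1,\rho/t)^n\,d\vartheta=t^{-n}|\Delta\cap\{\xi_1<t\}|\leq C.
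\]
Letting $t\to0$, we obtain $\int_\Delta\rho^{-n}d\xi=|\Sigma|/n\leq C$. In particular $\log\rho$ is integrable on $\Delta$. Since $\langle\phi\rangle=0$, two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
C\geq Z\langle e^{-\phi}\rho^{-n}\rangle\geq Z\exp\big(-\langle\phi\rangle-n\langle\log\rho\rangle\big)\geq Z\langle\rho\rangle^{-n}.
\end{equation}

Next, fix $\vartheta\in\Sigma$ and put $t_0=\frac n{n+1}\rho(\vartheta)$. Then $\int_0^\rho(t-t_0)t^{n-1}dt=0$. The function $t\mapsto\phi(t\vartheta)$ is affine and takes its minimum over $[0,\rho]$ at $0$, so it is nondecreasing. Therefore
\[
\int_0^\rho(t-t_0)e^{\phi(t\vartheta)}t^{n-1}dt=\int_0^\rho(t-t_0)\big(e^{\phi(t\vartheta)}-e^{\phi(t_0\vartheta)}\big)t^{n-1}dt\geq0.
\]
If $\phi$ is not constant, this is strict for every ray meeting the interior of $\Delta$. Integrating over $\Sigma$, we get $\langle\rho\rangle\leq(1+\frac1n)\langle\xi_1\rangle$, strictly if $\phi$ is not constant. Together with \eqref{eq:jensen}, this proves the lemma.
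\end{proof}

\begin{prop}\label{prop:local}
Let $V$ be real with $\Fut_V(V)=0$, and let $p$ be a minimum point of $\mu_V$. Let $\pi\colon Y\to M$ be a $T_V$-equivariant projective resolution and $E\subset Y$ a smooth invariant prime divisor with $\pi(E)=\{p\}$. Then
\[
\int_Me^{\mu_V}\omega^n\leq\Big(1+\frac1n\Big)^nS_V(E)^n\,\vol(E),
\]
and the inequality is strict if $V\neq0$.
\end{prop}
\begin{proof}
By Borel's fixed point theorem, $T_V$ fixes a point $o\in E$. Since $T_V$ is a torus, there are regular parameters $\zeta_1,\dots,\zeta_n$ at $o$ which are eigenfunctions of $T_V$ and such that $E=\{\zeta_1=0\}$ near $o$. Write $V\zeta_j=\beta_j\zeta_j$ with $\beta_j\in\R$. By \eqref{eq:sink}, there is a section $\sigma\in H^0(M,-rK_M)$ with $\sigma(p)\neq0$ and $L_V\sigma=r\mu_V(p)\sigma$.

Let $k$ be a multiple of $r$. For $0\neq\tau\in H^0(M,-kK_M)$, let $\nu(\tau)\in\mathbb Z_{\geq0}^n$ be the lexicographically smallest exponent in the Taylor series of $\pi^*(\tau/\sigma^{k/r})$ at $o$. Its first entry is $\ord_E\tau$. The closed convex hull $\Delta$ of all the points $\nu(\tau)/k$ is the Okounkov body of $-\pi^*K_M$ for the flag defined by $\zeta_1,\dots,\zeta_n$. It is a convex body of volume $c_1(M)^n/n!$ by \cite[Theorem A]{LM09}, and it contains $0=\nu(\sigma)$. Define
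\[
\phi(\xi)=\mu_V(p)+\sum_j\beta_j\xi_j.
\]
If $L_V\tau=v\tau$, then every monomial in the Taylor series above has eigenvalue $v-k\mu_V(p)$. In particular,
\begin{equation}\label{eq:weight}
v/k=\phi(\nu(\tau)/k).
\end{equation}

In each eigenspace of $L_V$, choose a basis on which $\nu$ takes distinct values. By \eqref{eq:weight}, these bases together form a basis $(\tau_i)$ of $H^0(M,-kK_M)$ on which $\nu$ takes distinct values. Such a basis is compatible with the filtration by $\ord_E$. Moreover,
\begin{equation}\label{eq:equi}
k^{-n}\sum_i\delta_{\nu(\tau_i)/k}\longrightarrow d\xi|_\Delta
\end{equation}
weakly. Indeed, the atoms are distinct points of $\Delta\cap k^{-1}\mathbb Z^n$, so every limit measure is at most $d\xi|_\Delta$, and the total masses tend to $|\Delta|$.

From \eqref{eq:DH}, \eqref{eq:weight} and \eqref{eq:equi} we obtain
\[
\phi_*(d\xi|_\Delta)=(\mu_V)_*(\omega^n/n!).
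\]
This measure is supported in $[\mu_V(p),\infty)$, so $\phi\geq\phi(0)$ on $\Delta$. It is a point mass only if $V=0$, so $\phi$ is not constant when $V\neq0$. The condition $\Fut_V(V)=0$ becomes $\int_\Delta\phi e^\phi d\xi=0$. In the notation of Lemma \ref{lemm:convex}, we also have
\[
\int_Me^{\mu_V}\omega^n=n!\,Z,\qquad S_V(E)=\langle\xi_1\rangle.
\]

Finally, the germs $\tau_i/\sigma^{k/r}\in\cO_{M,p}$ with $\ord_E\tau_i<tk$ are linearly independent modulo the ideal $\{f\mid\ord_Ef\geq tk\}$. By \eqref{eq:equi}, this implies
\[
|\Delta\cap\{\xi_1<t\}|\leq\frac{\vol(E)}{n!}\,t^n.
\]
Lemma \ref{lemm:convex} with $C=\vol(E)/n!$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bound}]
By Theorem \ref{theo:val} and Proposition \ref{prop:local}, every $T_V$-invariant Koll\'ar component $E$ over $p$ satisfies
\[
\int_Me^{\mu_V}\omega^n\leq\Big(1+\frac1n\Big)^nA(E)^n\,\vol(E).
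\]
Taking the infimum and using Theorem \ref{theo:nvol} (1) and (2), we get \eqref{eq:bound}.

Suppose that the weighted volume equals $(n+1)^n$. Then $\nvol(p,M)=n^n$, so $p$ is a smooth point. The exceptional divisor $E$ of the blow-up at $p$ is invariant, with $A(E)=n$ and $\vol(E)=1$. If $V\neq0$, the strict inequality in Proposition \ref{prop:local} would make the weighted volume smaller than $(n+1)^n$. Hence $V=0$, and $M\simeq\CP^n$ by Theorem \ref{theo:nvol} (3). The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:h}]
Let $v$ and $(M_0,V_0)$ be as in Theorem \ref{theo:deg}. By \eqref{eq:DH} on $M_0$, the weighted volume of $(M_0,V_0)$ is
\[
c_1(M)^n\int_\R e^{A(v)-\lambda}\,{\rm DH}_v(d\lambda)=c_1(M)^ne^{\mathbf h(M)}.
\]
So the inequality follows from Theorem \ref{theo:bound}. If equality holds, then $M_0\simeq\CP^n$ and $V_0=0$. In that case $\mathbf h(M)=0$, the minimizer $v$ is trivial by uniqueness, and $M\simeq M_0$. Conversely, $\CP^n$ is K-semistable, so $\mathbf h(\CP^n)=0$.
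\end{proof}

\section{Examples}
We begin with a known case, and then treat two varieties which are not complete intersections. Throughout, $t\neq0$.

\begin{exam}
Let $M=\{z_0z_1+z_2^2=z_1^2+z_3z_4=0\}\subset\CP^4$ and $V={\rm diag}(-7t,3t,-2t,5t,t)$. Then $y_1=2u+4t$, $y_2=2u-6t$ and $\Lambda=u+2t$. Two factors cancel in \eqref{eq:ci}, and we get
\[
\F(V)=-\frac1{2\pi\ii}\oint\frac{2e^{u+2t}\,du}{(u+7t)(u-5t)(u-t)}=-\frac{e^{-5t}}{48t^2}-\frac{e^{7t}}{24t^2}+\frac{e^{3t}}{16t^2}.
\]
This agrees with \cite[Example 5.6]{Tak16}.
\end{exam}

\begin{exam}\label{exam:cone}
Let $M\subset\CP^4$ be the cone over the twisted cubic in $\{z_4=0\}$, with vertex $p'=[0,0,0,0,1]$, and let $V=tz_4\partial/\partial z_4$. This surface is not Gorenstein. The minimal free resolution of $R$ is
\[
0\to S(-3)^{\oplus2}\to S(-2)^{\oplus3}\to S,
\]
and all $\alpha_{i,l}$ vanish. Hence $P_2=3u^2$, $P_3=-5u^3$ and $\Lambda=\frac53u-t$. Theorem \ref{theo:main} gives $c_1(M)^2=25/3$ and
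\[
-\frac{25}3\F(V)=\frac6{t^2}\Big\{e^{2t/3}-\Big(1+\frac{5t}3\Big)e^{-t}\Big\}=6\int_{-1}^{2/3}\Big(\frac23-x\Big)e^{tx}dx.
\]

Since $M$ is toric, it admits a K\"ahler-Ricci soliton \cite{BB13}. By symmetry, the soliton vector field is $V$ for some real $t$. Pairing $x$ with $-x$ and using the inequality of arithmetic and geometric means, we see that the weighted volume is at least
\[
12\int_0^{2/3}\sqrt{\tfrac49-x^2}\,dx=\frac{4\pi}3>3.
\]
On the other hand, the exceptional curve over $p'$ has $A=2/3$ and $\vol=3$, so $(3/2)^2\,\nvol(p',M)\leq3$. Thus the first inequality of \eqref{eq:bound} fails at the vertex. Unlike in the K\"ahler-Einstein case \cite{Liu18}, the point $p$ in Theorem \ref{theo:bound} cannot be arbitrary.
\end{exam}

\begin{exam}
Let $M\subset\CP^8$ be the hyperplane section $\{p_{12}+p_{34}=0\}$ of the Grassmannian ${\rm Gr}(2,5)$, so that $n=5$ and $s=3$. Let $V$ act with weight $t$ on the four Pl\"ucker coordinates $p_{j5}$ and with weight $0$ on the others. The Pfaffian resolution gives, besides $y_{0,1}=0$,
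\begin{align*}
y_{1,l}&:\quad 2u,\quad 2u-t\ \text{(four times)},\\
y_{2,l}&:\quad 3u-2t,\quad 3u-t\ \text{(four times)},\\
y_{3,1}&:\quad 5u-2t.
\end{align*}
Hence $P_3=u(5u^2-6tu+2t^2)$ and $\Lambda=4u-2t$, and we obtain
\begin{align*}
\F(V)&=-\frac3{128}\cdot\frac1{2\pi\ii}\oint\frac{5u^2-6tu+2t^2}{u^4(u-t)^4}\,e^{4u-2t}\,du\\
&=-\frac{(8t^2-3)e^{2t}+(16t^2+12t+3)e^{-2t}}{32t^4}.
\end{align*}
The two exponentials correspond to the two components of the zero set of $V$, a linear $\CP^3$ and a quadric threefold. Neither component was used in the computation.
\end{exam}

\end{document}
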